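\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\blacksquare$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\Ic}{\mathbb{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nor}{\mathbf{n}}
\newcommand{\abs}[1]{\left\vert #1\right\vert}

\title{Platonic constellations in the $(n+1)$-body problem\\ by convexity and linking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Constantineau, Garc\'{\i}a-Azpeitia and Lessard gave a computer-assisted proof that
the $(n+1)$-body problem with a heavy central mass, $n\in\{12,24,60\}$, has eleven
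families of periodic solutions with polyhedral symmetry, seven issuing from Kepler
circles and four from eccentric ellipses. We give a simpler existence proof, which
yields eight circular and seven eccentric families. On circles the averaged
interaction is a strictly convex function of the orbit normal, and this determines
all the critical circles with no computation. The eccentric families come from a
linking argument, whose hypothesis is checked on two tables of explicit finite
sums. We do not recover the nondegeneracy or the location of the eccentric
critical points.
\end{abstract}

\section{Introduction}

Let $H\in\{\T,\Oc,\Ic\}$ be the rotation group of the tetrahedron, the octahedron
or the icosahedron, and let $n=\abs H$. A body of mass $\varepsilon^{-1}$ rests at
the origin of $\R^{3}$, and $n$ unit masses move around it under Newton's law,
forming one orbit of $H$ at each instant. Constantineau, Garc\'{\i}a-Azpeitia and
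Lessard~\cite{CGL} proved that certain Kepler ellipses continue to periodic motions
of this system for small $\varepsilon>0$. They found the ellipses numerically and
validated them one at a time. Here the ellipses are obtained from the shape of the
averaged interaction.

\paragraph{The solutions.}
We look for motions
\begin{equation}\label{eq:form}
q_{0}(t)=0,\qquad q_{L}(t)=L\,u_{\varepsilon}(\varepsilon^{-1/2}t)\quad(L\in H),
\end{equation}
with $u_{\varepsilon}$ of period $2\pi$. A \emph{family} is a continuous branch
$u_{\varepsilon}$, $0\le\varepsilon<\varepsilon_{0}$, such that \eqref{eq:form} is
a collision-free solution for $\varepsilon>0$ and $u_{0}$ is a Kepler ellipse of
minimal period $2\pi$. It is \emph{circular} if the eccentricity $e_{0}$ of $u_{0}$
is zero, and \emph{eccentric} if $0<e_{0}<1$. Up to time translation, time reversal
and the normalizer of $H$, Theorem~\ref{thm:main} gives the following numbers of
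families. Those of~\cite{CGL} are in parentheses.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\T$, 13 bodies & $\Oc$, 25 bodies & $\Ic$, 61 bodies\\ \hline
circular & 2 (1) & 2 (2) & 4 (4)\\ \hline
eccentric & 1 (1) & 2 (2) & 4 (1)\\ \hline
\end{tabular}
\end{center}

\paragraph{The method.}
As in~\cite{CGL}, a Lyapunov--Schmidt reduction leads to the average $\Phi$ of the
interaction over a Kepler ellipse. We perform it without charts, so that one
statement covers circles and eccentric ellipses. The unit normals of the
collision-free orbit planes fill finitely many convex regions of the sphere, the
\emph{chambers}, and we treat one chamber at a time.

Restricted to circles, $\Phi$ is strictly convex on the chamber and infinite on its
boundary. Each chamber therefore has exactly one critical circle, and the symmetry
$u\mapsto-u$ continues it. This already gives, with no numerical input, families
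for all three groups, among them the seven circular families of~\cite{CGL}.

For the eccentric families we push the disc of ellipses lying in one plane down the
levels of $\Phi$. Some point of the disc always stays above the level of the
critical circle. The descent must then be stopped either by an eccentric critical
point or at $e=1$. We show that the second alternative occurs only at a critical
value of the mutual potential $S$ of the unit masses on the sphere, and these
values are too low.

\paragraph{What is computed and what is not recovered.}
The linking argument needs two inequalities. They are checked in
Section~\ref{sec:check} by evaluating sums of at most $31$ terms, each a square
root or a complete elliptic integral. No quadrature, numerical Hessian or
Newton--Kantorovich argument is used, and the eccentric ellipses are never located.

The continuation theorems of~\cite{CGL} and the nondegeneracy of its seven circles
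are recovered in full. In two respects we fall short of
\cite[Theorems 14 and 15]{CGL}. We do not reproduce the high-precision enclosures,
and we do not prove that the eccentric critical points are nondegenerate. Our
eccentric families are analytic in $\varepsilon^{1/k}$ for some integer $k\ge1$. We
do not show that $k=1$, that they are locally unique, or that four of them are the
four of~\cite{CGL}.

\paragraph{Relation to earlier work.}
The closest work is~\cite{CGL}. From it we take the setting, the use of the scaling
field to count the kernel, the formula for $\Phi$ with its Poisson kernel, and the
trial normals of Table~\ref{tab:circ}. None of its results is assumed. Averaging
over Kepler ellipses goes back to Moser~\cite{Mos}, and the variational form of the
reduction to Ambrosetti, Coti Zelati and Ekeland~\cite{ACE}. The use of an
antipodal symmetry to single out the circles is due to Ambrosetti and Coti
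Zelati~\cite{AC}. Obtaining one critical point per chamber from convexity follows
the pattern of the usual proof of Moulton's theorem on collinear central
configurations, and Lemma~\ref{lem:saddle} is a version with boundary of the saddle
point theorem of Rabinowitz~\cite{Rab}.

Action minimizers with these symmetries were found by Fusco, Gronchi and
Negrini~\cite{FGN} without the central mass, and by Fenucci and Gronchi~\cite{FG}
with it. Boscaggin, Ortega and Zhao~\cite{BOZ} apply topological methods to the
regularized Kepler problem, and their solutions may have collisions. The
obstruction to a global argument identified in~\cite{CGL} is that $\Phi$ stays
finite as $e\to1$. Lemma~\ref{lem:boundary} is what removes it.

\paragraph{Plan of the paper.}
Section~\ref{sec:red} reduces the problem to $\Phi$. Section~\ref{sec:circ} treats
the circles, and Section~\ref{sec:ecc} the eccentric ellipses, under a hypothesis
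on the chamber. Section~\ref{sec:check} verifies that hypothesis and concludes.

\section{The reduction}\label{sec:red}

We write the interaction as a sum over the rotation axes, describe the chambers,
and then pass from curves to a function of four variables.

\subsection{The reduced action}

For a motion \eqref{eq:form} the force on the central body is a multiple of
$\sum_{L}Lu$. This vector is fixed by $H$, so it is zero. The equations of the unit
masses are the rotations of the single equation
\begin{equation}\label{eq:ode}
\ddot u=-\frac{u}{\abs u^{3}}-\varepsilon\sum_{L\ne I}\frac{u-Lu}{\abs{u-Lu}^{3}} .
\end{equation}
Grouping the terms $L$ and $L^{-1}$ shows that \eqref{eq:ode} is the
Euler--Lagrange equation of $\A=\A_{0}+\varepsilon\A_{1}$, where
\[
\A_{0}(u)=\int_{0}^{2\pi}\Bigl(\frac{\abs{\dot u}^{2}}2+\frac1{\abs u}\Bigr)d\tau,
\qquad
\A_{1}(u)=\frac12\int_{0}^{2\pi}\frac{S(u/\abs u)}{\abs u}\,d\tau,
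\]
and $S(p)=\sum_{L\ne I}\abs{p-Lp}^{-1}$ on the unit sphere. A rotation by
$\alpha\in(0,2\pi)$ about a unit vector $a$ moves $p$ by
$2\sin(\alpha/2)\abs{a\times p}$. Choosing one unit vector $a$ on each axis of $H$,
we get
\begin{equation}\label{eq:S}
S(p)=\sum_{a}\kappa_{a}f(a\cdot p),\qquad f(t)=\frac1{\sqrt{1-t^{2}}},\qquad
\kappa_{a}=\sum_{j=1}^{m-1}\frac1{2\sin(\pi j/m)},
\end{equation}
where $m$ is the order of the axis. The points $\pm a$ are the \emph{poles}. For
$m=2,3,4,5$ the weights are, to four decimals, $0.5$, $1.1547$, $1.9142$, $2.7528$.
The total weight $\kappa=\sum_{a}\kappa_{a}$ is $6.1188$, $13.3614$, $35.5636$ for
$\T,\Oc,\Ic$.

\subsection{The axes and the chambers}\label{ss:chambers}

With $\phi=(1+\sqrt5)/2$, the axes are spanned by the following vectors, up to
cyclic permutations and sign changes of the coordinates.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
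$H$ & $m=2$ & $m=3$ & $m=4$ & $m=5$\\ \hline
$\T$ & $(1,0,0)$ & $(1,1,1)$ & & \\ \hline
$\Oc$ & $(1,1,0)$ & $(1,1,1)$ & $(1,0,0)$ & \\ \hline
$\Ic$ & $(1,0,0)$, $(\phi,1,\phi^{-1})$ & $(1,1,1)$, $(\phi^{-1},0,\phi)$ & &
$(0,1,\phi)$\\ \hline
\end{tabular}
\end{center}
The normalizer $W$ of $H$ in $O(3)$ is the full symmetry group of the cube for $\T$
and $\Oc$, and of the icosahedron for $\Ic$. It preserves $S$, is transitive on the
poles of each order, and contains the reflections in $m$ equally spaced mirrors
through each axis of order $m$.

An ellipse with unit normal $\nor$ is collision-free exactly when $a\cdot\nor\ne0$
for all $a$. A \emph{chamber} is a connected component of this set of normals. It
is an intersection of open hemispheres, hence geodesically convex. Up to $W$ there
are eight chambers.
\begin{itemize}
\item For $\T$, the plane $x_{1}=x_{2}+x_{3}$ and its permutations cut the positive
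octant into three equivalent corner chambers and a \emph{central} one. This gives
two classes.
\item For $\Oc$, the fundamental triangle $x_{1}>x_{2}>x_{3}>0$ of $W$ has its
sides in planes $a^{\perp}$, and is cut only by $x_{1}=x_{2}+x_{3}$. This gives two
classes.
\item For $\Ic$, the fundamental triangle spanned by $(0,0,1)$,
$(\phi^{-1},0,\phi)$, $(0,1,\phi)$ also has its sides in planes $a^{\perp}$. It is
cut only by $x_{1}=\phi x_{2}$, $x_{2}=\phi^{2}x_{1}$ and $x_{3}=\phi^{2}x_{2}$,
which do not cross inside it. This gives four classes.
\end{itemize}

\subsection{Lyapunov--Schmidt reduction and continuation}

Fix a chamber $C$. Let $M$ be the set of Kepler solutions of minimal period $2\pi$
whose angular momentum has its direction $\nor$ in $C$. Such a solution has
semi-major axis $1$ and an eccentricity vector $z\perp\nor$, with $\abs z<1$. Put
$c=\sqrt{1-\abs z^{2}}$. The initial data
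\[
v(0)=\frac{c^{2}p}{1+z\cdot p},\qquad \dot v(0)=\frac{\nor\times(p+z)}{c},
\qquad p\perp\nor,\quad\abs p=1,
\]
parametrize $M$ as a connected analytic submanifold of dimension five of
$X=H^{1}(\R/2\pi\mathbb Z,\R^{3})$. Its quotient $N$ by time translation is the
manifold of the pairs $(\nor,z)$. The \emph{reduced function} on $N$ is
$\Phi=\pi^{-1}\A_{1}|_{M}$.

\begin{proposition}\label{prop:LS}
Let $U\subset N$ be open, relatively compact and invariant under $z\mapsto-z$. For
$v\in M$ over $U$ and $\abs\varepsilon$ small there are a correction
$\eta(v,\varepsilon)\in X$ and a function $\Phi_{\varepsilon}$ on $U$, both
analytic in all variables, with the following properties.
\begin{enumerate}
\item[(i)] $\eta(v,0)=0$, $\Phi_{0}=\Phi$, and $\Phi_{\varepsilon}$ is even in $z$.
\item[(ii)] For $\varepsilon\ne0$, the curve $v+\eta(v,\varepsilon)$ solves
\eqref{eq:ode} if and only if $v$ lies over a critical point of
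$\Phi_{\varepsilon}$.
\item[(iii)] Each point of $M$ over $U$ has a neighbourhood in $X$ in which, for
small $\varepsilon$, every solution has the form $v+\eta(v,\varepsilon)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The action is analytic on the collision-free loops of $X$, and
$\nabla^{2}\A_{0}(v)$ is a self-adjoint compact perturbation of the identity. Its
kernel consists of the periodic solutions of the linearized Kepler equation. That
equation has a six-dimensional solution space, which contains the nonperiodic field
$2v-3\tau\dot v$, the derivative at $\lambda=1$ of the solutions
$\lambda^{2}v(\lambda^{-3}\tau)$. The kernel thus has dimension at most five. It
contains $T_{v}M$, so it equals $T_{v}M$.

Let $\Pi_{v}$ be the orthogonal projection onto $T_{v}M$, and consider
\[
(I-\Pi_{v})\nabla\A(v+\eta)+\Pi_{v}\eta=0 .
\]
This says that $\eta\perp T_{v}M$ and $\nabla\A(v+\eta)\in T_{v}M$. It holds at
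$\eta=0$, $\varepsilon=0$, where the derivative in $\eta$ is the invertible operator
$\nabla^{2}\A_{0}(v)+\Pi_{v}$. The implicit function theorem gives a unique small
solution $\eta(v,\varepsilon)$, which is analytic. Every loop near $M$ is a point
of $M$ plus a small normal vector, and this gives (iii).

The derivative of $\A(v+\eta(v,\varepsilon))$ along $\xi\in T_{v}M$ is
$\langle\nabla\A(v+\eta),\,\xi+\Pi_{v}\partial_{\xi}\eta\rangle$. Since
$\partial_{\xi}\eta=O(\varepsilon)\Vert\xi\Vert$, it vanishes for all $\xi$ exactly
when $\nabla\A(v+\eta)=0$. As $\nabla\A_{0}=0$ on $M$, we may write
\[
\A(v+\eta(v,\varepsilon))=\text{const}+\pi\varepsilon\,\Phi_{\varepsilon}(v),
\qquad\Phi_{0}=\Phi,
\]
with $\Phi_{\varepsilon}$ analytic, and (ii) follows. By uniqueness $\eta$ commutes
with time translations and with $v\mapsto-v$, which are isometries preserving $\A$
and $M$. So $\Phi_{\varepsilon}$ descends to $N$, where $v\mapsto-v$ acts as
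$(\nor,z)\mapsto(\nor,-z)$.
\end{proof}

\begin{theorem}\label{thm:cont}
Every nondegenerate critical point of $\Phi$, circular or not, gives a family
$u_{\varepsilon}$ that is analytic in $\varepsilon$. For small $\varepsilon>0$,
every solution of \eqref{eq:ode} in a fixed neighbourhood of $u_{0}$ in $X$ is a
time translate of $u_{\varepsilon}$.
\end{theorem}

\begin{proof}
Apply the implicit function theorem to $d\Phi_{\varepsilon}=0$, lift the branch to
$M$ by a local section, and use Proposition~\ref{prop:LS}.
\end{proof}

By \eqref{eq:ode}, a branch of solutions that is analytic in $X$ is analytic in
every $C^{r}$. Theorem~\ref{thm:cont} therefore contains
\cite[Theorems 5 and 12]{CGL}.

\subsection{The reduced function}

Write $z=\abs z\,p$ with $p\perp\nor$ a unit vector, and let
$p_{\theta}=p\cos\theta+(\nor\times p)\sin\theta$. Along the ellipse
$d\tau/\abs v=c\,d\theta/(1+\abs z\cos\theta)$. Since $S$ is even, adding the
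contributions of $\theta$ and $\theta+\pi$ gives
\begin{equation}\label{eq:Phi}
\Phi(\nor,z)=\frac1\pi\int_{-\pi/2}^{\pi/2}S(p_{\theta})P_{c}(\theta)\,d\theta,
\qquad
P_{c}(\theta)=\frac{c}{c^{2}\cos^{2}\theta+\sin^{2}\theta}.
\end{equation}
The kernel $P_{c}$ has mean $1$, is at least $c$, and concentrates at $\theta=0$ as
$c\to0$.

An orthonormal frame of $\nor^{\perp}$ depending smoothly on $\nor\in C$ identifies
that plane with $\mathbb C$, and $N$ with $C\times\{\abs z<1\}$. Let $F(\nor)$ be
the mean of $S$ over the great circle $\{e^{i\vartheta}\}\subset\nor^{\perp}$, and
let $s(\nor)$ be the mean of $Se^{2i\vartheta}$. The modulus $\abs s$ does not
depend on the frame. From $P_{c}\ge c$ and
$P_{c}=1+\frac12\abs z^{2}\cos2\theta+O(\abs z^{4})$ we obtain
\begin{equation}\label{eq:exp}
\Phi(\nor,z)\ge c\,F(\nor),\qquad
\Phi(\nor,z)=F(\nor)+\tfrac12\operatorname{Re}\bigl(s(\nor)\,\bar z^{2}\bigr)
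+O(\abs z^{4}),
\end{equation}
the second locally uniformly in $\nor$.

\section{The circular case, $e_{0}=0$}\label{sec:circ}

On the circles $\Phi$ reduces to $F$. We show that each axis contributes a convex
function to $F$, and then continue the minimum.

Choose the signs of the vectors $a$ so that $t_{a}=a\cdot\nor>0$ on $C$. On the
great circle, $a\cdot e^{i\vartheta}=\sqrt{1-t_{a}^{2}}\,\cos(\vartheta-\alpha_{a})$,
where $\alpha_{a}$ is the argument of the projection of $a$ to $\nor^{\perp}$. The
number $b_{j}=4^{-j}\binom{2j}{j}$ is both the coefficient of $t^{2j}$ in $f$ and
the mean of $\cos^{2j}$. Hence
\begin{equation}\label{eq:F}
F(\nor)=\sum_{a}\kappa_{a}\,g(t_{a}),\qquad g(t)=\sum_{j\ge0}b_{j}^{2}(1-t^{2})^{j}.
\end{equation}

\begin{proposition}\label{prop:convex}
Along every unit-speed geodesic in $C$ we have $F''\ge\kappa/2$, and $F\to\infty$
at $\partial C$. Thus $F$ has exactly one critical point $\nor_{C}$ in $C$, and it
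is a nondegenerate minimum.
\end{proposition}

\begin{proof}
Since $(j+1)b_{j+1}^{2}-jb_{j}^{2}=b_{j}^{2}/(4j+4)$, differentiating the series
gives
\begin{equation}\label{eq:beta}
\beta(t):=-t\,g'(t)=\frac12\sum_{j\ge0}\frac{b_{j}^{2}}{j+1}(1-t^{2})^{j}.
\end{equation}
On $(0,1]$ the function $\beta$ is decreasing and at least $\frac12$. So
$g'=-\beta/t$ is increasing, and $g(t)\to\infty$ as $t\to0$. Along a unit-speed
geodesic $t_{a}''=-t_{a}$, whence
\[
\bigl(g(t_{a})\bigr)''=g''(t_{a})\,(t_{a}')^{2}+\beta(t_{a})\ge\tfrac12 .
\]
Sum over $a$, and recall that $C$ is geodesically convex.
\end{proof}

\begin{theorem}\label{thm:circ}
In every chamber the circle of normal $\nor_{C}$ is the only circular critical
point of $\Phi$, and it gives a family that is analytic in $\varepsilon$. If
$s(\nor_{C})\ne0$, this critical point is nondegenerate and the family is unique in
the sense of Theorem~\ref{thm:cont}.
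\end{theorem}

\begin{proof}
As $\Phi_{\varepsilon}$ is even in $z$, the point $(\nor,0)$ is critical for it
exactly when $\nor$ is critical for $\Phi_{\varepsilon}(\,\cdot\,,0)$. At
$\varepsilon=0$ this function is $F$. By Proposition~\ref{prop:convex} the implicit
function theorem continues $\nor_{C}$, and Proposition~\ref{prop:LS} gives the
family. By \eqref{eq:exp} the Hessian of $\Phi$ at $(\nor_{C},0)$ is the direct sum
of the Hessian of $F$ and a block with eigenvalues $\pm\abs{s(\nor_{C})}$.
\end{proof}

\section{The eccentric case, $0<e_{0}<1$}\label{sec:ecc}

We first control $\Phi$ near the degenerate ellipses, then prove a linking lemma on
a compact set, and finally apply it to $\Phi_{\varepsilon}$. The following
condition on the chamber is verified in Section~\ref{sec:check}.

\begin{hypothesis}\label{hyp}
We have $s(\nor_{C})\ne0$, and every critical value of $S$ on the sphere is smaller
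than $F(\nor_{C})$.
\end{hypothesis}

\subsection{The limit $e\to1$}

\begin{lemma}\label{lem:boundary}
Suppose that $S$ has no critical value in $[\ell,\ell']$. Then at every point of
$N$ with $\ell\le\Phi\le\ell'$ and $c$ sufficiently small, $d\Phi$ is not a
nonnegative multiple of $d\abs z$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $(\nor,p,c)$ with $c\to0$ and $\ell\le\Phi\le\ell'$,
along which $\partial_{c}\Phi\le0$ and the derivatives of $\Phi$ under rigid
rotations of the ellipse vanish. We may assume $p\to p^{*}$ and
$\nor\to\nor^{*}\in\overline C$. The function $S$ is positive and tends to infinity
at the poles, while $P_{c}$ concentrates at $\theta=0$. So the bound $\Phi\le\ell'$
shows that $p^{*}$ is not a pole. Fix a small $\delta>0$ such that no pole lies
within $3\delta$ of $p^{*}$.

We claim that $\nor^{*}\in C$. The function
\[
\partial_{c}P_{c}=\frac{\sin^{2}\theta-c^{2}\cos^{2}\theta}
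{(c^{2}\cos^{2}\theta+\sin^{2}\theta)^{2}}
\]
is even and has mean zero, so that
\[
\pi\,\partial_{c}\Phi=\int_{0}^{\pi/2}
\bigl(S(p_{\theta})+S(p_{-\theta})-2S(p)\bigr)\,\partial_{c}P_{c}\,d\theta .
\]
On $[0,\delta]$ the bracket is $O(\theta^{2})$, uniformly along the sequence, and
$\abs{\partial_{c}P_{c}}\le\sin^{-2}\theta$. This part of the integral is bounded.
On $[\delta,\pi/2]$ we have $\frac12\le\partial_{c}P_{c}\le\sin^{-2}\delta$ once $c$
is small. Therefore
\[
0\ge\partial_{c}\Phi\ge\tfrac12F(\nor)-O(1).
\]
So $F(\nor)$ is bounded, and Proposition~\ref{prop:convex} proves the claim.

It follows that $S$ is smooth near the whole limiting great circle. By
\eqref{eq:Phi}, $\Phi$ tends to $S(p^{*})$, and its derivative under the rotation
with angular velocity $\omega$ tends to $\nabla S(p^{*})\cdot(\omega\times p^{*})$.
Thus $p^{*}$ is a critical point of $S$ with value in $[\ell,\ell']$, a
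contradiction.
\end{proof}

\subsection{The linking argument}

\begin{lemma}\label{lem:saddle}
Let $B\subset C$ be a compact set containing $\nor_{C}$, let
$D=\{\abs z\le e_{1}\}$ with $e_{1}<1$, and let $\abs{z_{0}}<e_{1}$. Let $G$ be
smooth near $B\times D$, and suppose that
\begin{enumerate}
\item[(a)] $G>\ell$ on $B\times\{z_{0}\}$;
\item[(b)] $G<\ell'$ on $\{\nor_{C}\}\times D$, and $G>\ell'$ on
$\partial B\times D$;
\item[(c)] $dG$ is not a nonnegative multiple of $d\abs z$ at any point of
$B\times\partial D$ where $\ell\le G\le\ell'$.
\end{enumerate}
Then $G$ has a critical point in $K=\{x\in B\times D:\ell\le G(x)\le\ell'\}$.
\end{lemma}

\begin{proof}
Suppose not. At each point of the compact set $K$ there is a direction in which $G$
decreases. Where $\abs z=e_{1}$, condition (c) lets us choose it so that $\abs z$
increases. A partition of unity gives a compactly supported vector field $V$ on $N$
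with $dG(V)\le0$ on $B\times D$, with $dG(V)\le-1$ on $K$, and with
$d\abs z(V)\ge0$ near $\{\abs z=e_{1}\}$. The set $\{\abs z\ge e_{1}\}$ is forward
invariant under its flow $\varphi_{t}$.

Fix $T>\max(0,\ell'-\ell)$. For $t\in[0,T]$ send $z\in D$ to the second component
of $\varphi_{t}(\nor_{C},z)$. This map is the identity at $t=0$, and on
$\partial D$ it never takes the value $z_{0}$. By homotopy invariance of the
degree, some orbit starting in $\{\nor_{C}\}\times D$ is in $C\times\{z_{0}\}$ at
time $T$.

Up to time $T$ this orbit has $\abs z<e_{1}$, by forward invariance. It cannot
reach $\partial B\times D$, by (b). Along it $G$ is nonincreasing, starts below
$\ell'$ and, by (a), ends above $\ell$. So the orbit lies in $K$ throughout, and
$G$ drops by at least $T>\ell'-\ell$, which is impossible.
\end{proof}

We shall also use the curve selection lemma~\cite{Loj}. If a subset $Z$ of a
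real-analytic manifold is defined by finitely many analytic equations and
inequalities, and $x\in\overline Z$, then there is an analytic curve $\gamma$,
defined near $0$, with $\gamma(0)=x$ and $\gamma(r)\in Z$ for small $r>0$.

\begin{theorem}\label{thm:ecc}
Under Hypothesis~\ref{hyp} there is an eccentric family whose limiting ellipse is a
critical point of $\Phi$ with normal in $C$. It is analytic in $\varepsilon^{1/k}$
for some integer $k\ge1$.
\end{theorem}

\begin{proof}
\emph{Step 1. The levels.} Take $z_{0}\ne0$ small with
$s(\nor_{C})\bar z_{0}^{2}>0$. For $\nor$ in a fixed small neighbourhood of
$\nor_{C}$, the expansion in \eqref{eq:exp} gives
\[
\Phi(\nor,z_{0})\ge F(\nor_{C})+\tfrac14\abs{s(\nor_{C})}\abs{z_{0}}^{2}.
\]
Outside that neighbourhood $\inf F>F(\nor_{C})$, and $\Phi\ge cF$ with $c$ as close
to $1$ as we please. Hence we can fix $z_{0}$ and $\ell$ with
\[
F(\nor_{C})<\ell<\inf_{\nor\in C}\Phi(\nor,z_{0}).
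\]
Let $\ell'>\ell$ exceed the maximum of $S$ on the great circle of $\nor_{C}$. Then
$\Phi(\nor_{C},\cdot\,)<\ell'$ by \eqref{eq:Phi}.

\emph{Step 2. Critical points of $\Phi_{\varepsilon}$.} By Hypothesis~\ref{hyp},
Lemma~\ref{lem:boundary} applies to $[\ell,\ell']$. Choose $c_{1}>0$ small enough
for that lemma and so that $e_{1}=\sqrt{1-c_{1}^{2}}>\abs{z_{0}}$, and let
$B=\{F\le(\ell'+1)/c_{1}\}$. Since $\Phi\ge cF$, the function $\Phi$ satisfies (a),
(b) and (c). By compactness these conditions persist under $C^{1}$-small
perturbations. So for every small $\varepsilon>0$ the function $\Phi_{\varepsilon}$
has a critical point in $B\times D$ with value at least $\ell$.

As $\varepsilon\to0$ these points accumulate at a critical point $x_{0}\in B\times D$
of $\Phi$ with $\Phi(x_{0})\ge\ell>F(\nor_{C})$. By Theorem~\ref{thm:circ} it is
not a circle, so its eccentricity lies in $(0,e_{1}]$.

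\emph{Step 3. The branch.} Apply curve selection to
$\{(x,\varepsilon):d\Phi_{\varepsilon}(x)=0,\ \varepsilon>0\}$ at $(x_{0},0)$.
Along the curve $\varepsilon=r^{k}h(r)$ with $h(0)>0$, so $\varepsilon^{1/k}$ is an
analytic parameter. Proposition~\ref{prop:LS} turns the curve into a family.
\end{proof}

\section{Verification of the hypothesis}\label{sec:check}

Put $\sigma=8.6$, $19.5$, $53.55$ for $\T,\Oc,\Ic$. We show that $\sigma$ lies
below the levels of the critical circles and above the critical values of $S$. The
entries of both tables are explicit finite sums, evaluated in ordinary six-decimal
arithmetic. They are printed to within one unit of the last digit, and every
inequality drawn from them has a larger margin.

\subsection{The critical circles}

\begin{proposition}\label{prop:tab1}
If $C$ is not a central tetrahedral chamber, then $F(\nor_{C})>\sigma$ and
$s(\nor_{C})\ne0$.
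\end{proposition}

\begin{proof}
The mean of $\cos2\vartheta\cos^{2j}\vartheta$ is $jb_{j}/(j+1)$. So \eqref{eq:F}
and \eqref{eq:beta} give
\[
\nabla F=-\sum_{a}\kappa_{a}\,\beta(t_{a})\Bigl(\frac a{t_{a}}-\nor\Bigr),\qquad
s=\sum_{a}\kappa_{a}\bigl(g(t_{a})-2\beta(t_{a})\bigr)e^{2i\alpha_{a}} .
\]
In terms of the complete elliptic integrals $\mathsf K,\mathsf E$ of modulus
$\sqrt{1-t^{2}}$,
\[
g(t)=\frac2\pi\,\mathsf K,\qquad
\beta(t)=\frac2\pi\,\frac{\mathsf E-t^{2}\mathsf K}{1-t^{2}} .
\]
Table~\ref{tab:circ} gives these sums at seven trial normals $\bar\nor$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$H$ & $\bar\nor$, before normalization & $\min t_{a}$ & $\sum\kappa_{a}/t_{a}$ &
$F$ & $\abs{\nabla F}$ & $\abs s$\\ \hline
$\T$  & $(0.95771,\,0.20345,\,0.20345)$ & 0.203 & 14.7  & 8.647  & 0.000 & 0.155\\ \hline
$\Oc$ & $(0.70271,\,0.57231,\,0.42268)$ & 0.092 & 39.1  & 19.550 & 0.000 & 0.292\\
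$\Oc$ & $(0.89850,\,0.37697,\,0.22492)$ & 0.108 & 37.8  & 19.655 & 0.000 & 0.344\\ \hline
$\Ic$ & $(0.09415,\,0.46340,\,0.88113)$ & 0.036 & 131.7 & 53.577 & 0.002 & 0.206\\
$\Ic$ & $(0.23412,\,0.40831,\,0.88231)$ & 0.038 & 128.4 & 53.795 & 0.002 & 0.491\\
$\Ic$ & $(0.23444,\,0.28719,\,0.92874)$ & 0.046 & 126.6 & 53.958 & 0.001 & 1.018\\
$\Ic$ & $(0.35908,\,0.08512,\,0.92942)$ & 0.039 & 127.7 & 54.068 & 0.003 & 0.848\\ \hline
\end{tabular}
\caption{One trial normal in each of seven classes of chambers. The normals are
rounded from the angles in \cite[Table 1]{CGL}.}
\label{tab:circ}
\end{table}

In every row $\abs{\nabla F(\bar\nor)}<0.01$. Let $\delta$ be the distance from
$\bar\nor$ to the point $\nor_{C}$ of its chamber. Proposition~\ref{prop:convex}
gives $\delta\le0.02/\kappa$, so $\delta<0.0033$, $0.0015$, $0.0006$ for
$\T,\Oc,\Ic$. In particular $\delta<\frac1{50}\min t_{a}$. By convexity
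\[
F(\bar\nor)-0.01\,\delta\le F(\nor_{C})\le F(\bar\nor).
\]
Hence $F(\nor_{C})>\sigma$, and the seven minima are distinct. The rows thus
represent seven different classes. The first row lies in a corner chamber, so by
Section~\ref{ss:chambers} only the central tetrahedral class is missing.

Now turn the great circle rigidly, at unit angular speed, so that its normal moves
along the geodesic from $\bar\nor$ to $\nor_{C}$. The spherical gradient of
$f(a\cdot p)$ has length at most $f(a\cdot p)^{2}$. The mean of this bound over the
great circle is $1/t_{a}$, because $P_{t_{a}}$ has mean $1$. Therefore
\[
\abs{s(\nor_{C})}\ge\abs{s(\bar\nor)}
-\frac{50}{49}\,\delta\sum_{a}\frac{\kappa_{a}}{a\cdot\bar\nor}
\ge\abs{s(\bar\nor)}-0.09>0 .
\]
\end{proof}

\subsection{The critical values of $S$}

\begin{proposition}\label{prop:tab2}
Every critical value of $S$ on the sphere is smaller than $\sigma$.
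\end{proposition}

\begin{proof}
Around each pole $a$, of order $m$, draw the cap of angular radius $\rho$ given in
Table~\ref{tab:caps}. We bound $S$ on the boundaries of the caps, then outside
them, and then at the critical points inside them.

\emph{Step 1. On the boundaries.} Since $f$ is convex, \eqref{eq:S} extends $S$ to
a convex $W$-invariant function on the polyhedron where $\abs{b\cdot x}<1$ for all
poles $b$. The boundary of the cap lies in the regular $4m$-gon circumscribed about
it in its own plane. Place that polygon so that it touches the circle on a mirror,
and let $y\perp a$ be a unit vector in that mirror. Every vertex is then equivalent
under $W$ to one of the two points
\[
x=a\cos\rho+\frac{\sin\rho}{\cos(\pi/4m)}\bigl(y\cos\psi+(a\times y)\sin\psi\bigr),
\qquad \psi=\frac{\pi}{4m},\ \frac{3\pi}{4m}.
\]
Both lie in the polyhedron, and the table shows that $S(x)<\sigma$ at both. So
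$S<\sigma$ on the boundary of each cap.

\emph{Step 2. Outside the caps.} The spherical Laplacian of $f(b\cdot p)$ is
$(1-t^{2})f''-2tf'=f^{3}>0$, where $t=b\cdot p$. By the maximum principle
$S<\sigma$ outside the caps.

\emph{Step 3. Inside a cap.} Write $f_{b}=f(b\cdot p)$. The maximum principle,
applied to the sum over the other axes, gives on the cap
\[
\sum_{b\ne a}\kappa_{b}(f_{b}-1)\le
Q:=\sigma-\frac{\kappa_{a}}{\sin\rho}-(\kappa-\kappa_{a}).
\]
Moreover $1\le f_{b}\le\mu:=1/\sin(d-\rho)$ there, where $d$ is the distance from
$a$ to the nearest other pole. Along a unit-speed meridian from $a$, the function
$t=b\cdot p$ satisfies $t''=-t$, and so
\[
f_{b}''\ge-t\,f'(t)=-f_{b}(f_{b}+1)(f_{b}-1)\ge-\mu(\mu+1)(f_{b}-1).
\]
At distance $r\le\rho$ from $a$ we have $f_{a}=1/\sin r$ and
$f_{a}''=(2-\sin^{2}r)/\sin^{3}r$. Hence
\[
S''\ge R-\mu(\mu+1)Q,\qquad R:=\kappa_{a}\frac{2-\sin^{2}\rho}{\sin^{3}\rho},
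\]
and this is positive by the table. A critical point in the cap therefore minimizes
$S$ on its meridian segment. Its value is at most the value at the boundary, which
is below $\sigma$.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$H$ & $\sigma$ & $m$ & $d$ & $\sin\rho$ & $S$ at the two vertices &
$\mu(\mu+1)Q$ & $R$\\ \hline
$\T$  & 8.6   & 2 & $54.74^{\circ}$ & 0.40 & 8.51,\ \ 8.51   & 9.8  & 14.4\\
      &       & 3 & $54.74^{\circ}$ & 0.50 & 8.49,\ \ 8.38   & 10.7 & 16.2\\ \hline
$\Oc$ & 19.5  & 2 & $35.26^{\circ}$ & 0.24 & 19.34,\ \ 19.07 & 47   & 70\\
      &       & 3 & $35.26^{\circ}$ & 0.30 & 19.46,\ \ 19.26 & 48   & 82\\
      &       & 4 & $45^{\circ}$    & 0.40 & 19.09,\ \ 19.04 & 33   & 55\\ \hline
$\Ic$ & 53.55 & 2 & $20.91^{\circ}$ & 0.13 & 53.16,\ \ 52.60 & 334  & 451\\
      &       & 3 & $20.91^{\circ}$ & 0.17 & 53.49,\ \ 53.16 & 396  & 463\\
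      &       & 5 & $31.72^{\circ}$ & 0.28 & 52.57,\ \ 52.53 & 194  & 241\\ \hline
\end{tabular}
\caption{The caps of Proposition~\ref{prop:tab2}. The values of $\sigma$ and
$\sin\rho$ are exact choices. The two values of $S$ are listed in decreasing
order.}
\label{tab:caps}
\end{table}

\subsection{The solutions obtained}

\begin{theorem}\label{thm:main}
Let $H\in\{\T,\Oc,\Ic\}$ and $n=\abs H$. There is $\varepsilon_{0}>0$ such that,
for $0<\varepsilon<\varepsilon_{0}$, the $(n+1)$-body problem with central mass
$\varepsilon^{-1}$ has the following families of collision-free solutions
\eqref{eq:form}, of period $2\pi\varepsilon^{1/2}$.
\begin{enumerate}
\item[(i)] Every chamber carries a circular family. It is analytic in
$\varepsilon$, so that $u_{\varepsilon}=u_{0}+O(\varepsilon)$. Except in the
central tetrahedral chambers, $u_{0}$ is a nondegenerate critical point of $\Phi$
and the family is locally unique up to time translation.
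\item[(ii)] Every chamber other than the central tetrahedral ones carries an
eccentric family, analytic in $\varepsilon^{1/k}$ for some $k\ge1$.
\end{enumerate}
Up to symmetry, this gives $2$, $2$, $4$ circular families and $1$, $2$, $4$
eccentric families for $\T$, $\Oc$, $\Ic$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:tab1} and~\ref{prop:tab2} establish Hypothesis~\ref{hyp} in
every chamber but the central tetrahedral ones. Theorem~\ref{thm:circ} then gives
(i), and Theorem~\ref{thm:ecc} gives (ii). Time translation, time reversal and $W$
preserve the eccentricity of $u_{0}$ and the class of its chamber. The count
therefore follows from Section~\ref{ss:chambers}.
\end{proof}

\begin{remark}
Since each chamber has only one critical circle, the seven nondegenerate circles
of (i) are those of \cite[Table 1]{CGL}, and the eight classes exhaust the circular
critical points. By symmetry the eighth has normal $(1,1,1)/\sqrt3$. Whether a
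family issues from that circle was left open in \cite[Remark 17]{CGL}, and
Theorem~\ref{thm:circ} shows that one does.
\end{remark}

\end{document}
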